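\documentclass[aps,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\HH}{{\cal H}}
\newcommand{\KK}{{\cal K}}

\begin{document}
\title{Two-loop evolution of the non-aligned $B$-meson distribution amplitude\\ for charm-loop effects in FCNC $B$-decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soft-gluon emission from the charm loop in exclusive FCNC $B$-decays is described by a three-particle distribution amplitude $\langle 0|\bar s(y)G_{\mu\nu}(x)b(0)|B_s\rangle$ with $x$ and $y$ on different light rays. Its scale dependence in QCD has been known at one loop, for back-to-back rays. We derive in closed form the complete two-loop evolution equation of the leading-twist amplitude in the region of coordinates that enters decay amplitudes. For a gluon polarized normally to the plane of the rays, the result holds at any nonzero angle between them. The kernel is the sum of the known quark kernel, a new gluon kernel, and a single term that depends on $(x-y)^2$. We solve the equation and obtain the evolved charm-loop convolution to all orders in $\Lambda_{\rm QCD}m_b/m_c^2$.
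\end{abstract}
\maketitle

\section{Introduction}

Nonfactorizable gluon exchange between the charm loop and the $B$-meson limits the accuracy of predictions for rare $B$-decays. The loop is perturbative at the scale $m_c\sim\sqrt{\Lambda_{\rm QCD}m_b}$, whereas the hadronic input is specified at a lower scale. One therefore needs both the correct hadronic matrix element and its evolution between these scales.

The first of these problems is by now well understood. The local expansion of the loop \cite{voloshin} was replaced in \cite{kmpw,gvv} by a light-cone expansion. Kozachuk and Melikhov \cite{km} showed in a scalar theory that summing the terms $(\Lambda_{\rm QCD}m_b/m_c^2)^n$ requires a three-particle distribution amplitude (3DA) with the antiquark and the gluon on different light rays. A similar object had appeared in inclusive decays \cite{paz}. Factorization in terms of this non-aligned 3DA was developed in \cite{melikhov,qin} and applied to $B_s\to\gamma\gamma$ in \cite{qin,belov}. In \cite{dlcda} the amplitudes with back-to-back rays were classified by twist and modelled.

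Less is known about the evolution. In \cite{huang} the one-loop equation for the leading-twist back-to-back 3DA was derived and solved, and a connection with conformal symmetry was suggested. In \cite{bbh} it was shown that, inside a factorization formula, this equation separates into a quark part and a gluon part. The recent NLO studies of the inclusive decay \cite{incl} also use a one-loop kernel. By contrast, the Lange--Neubert kernel \cite{ln} of the two-particle amplitude is known at two \cite{bjm,liuneubert} and three \cite{jsww,ltw} loops, and an operator with two quarks on different rays has been reduced to it \cite{bjw}. We are not aware of a result beyond one loop for the non-aligned quark--gluon operator.

In this letter we obtain its complete two-loop kernel, Eqs.~(\ref{main})--(\ref{gamma}), including the dependence on the angle between the rays.

We use the strategy of Braun, Ji and Manashov \cite{bjm}: the one-loop correction to a special conformal generator fixes the two-loop kernel up to a constant. We calculate this correction for the three-particle operator by making the coupling position dependent, as in the local renormalization group \cite{osborn}. For twist-two gluon operators the analogous correction is known from \cite{bm,bmms}. The constant follows from Wilson-line anomalous dimensions \cite{es,fgm}, in the way used for quark operators in \cite{jsww}. The derivation thus rests on perturbative power counting, conformal symmetry at the critical coupling, and soft-collinear factorization. It does not involve evaluating new two-loop diagrams.

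\section{Evolution of the non-aligned 3DA in QCD}

We describe the $b$-quark by the static field $h_v$, equivalent to a Wilson line that arrives at the origin along $v$. The light fields are placed at
\begin{equation}
y=t\,n_1,\qquad x=z\,n_2,\qquad n_i^2=0,\quad vn_i=1,\quad n_1n_2=2r,\qquad (x-y)^2=-4r\,tz .
\end{equation}
Here $r=\sin^2(\theta/2)>0$, where $\theta$ is the angle between the rays in the $B$ rest frame. We study $\Phi=\langle0|O|B_s\rangle$ with
\begin{equation}
\label{op}
O(t,z)=\bar s(y)\,[y,0]\not\!n_1\Upsilon\,[0,x]\,n_2^\mu e^\nu G_{\mu\nu}(x)\,[x,0]\,h_v(0),
\qquad ev=en_1=en_2=0 .
\end{equation}
The brackets are straight Wilson lines and $\Upsilon$ is any Dirac matrix. The gauge field includes the coupling, $D=\partial-iA$. Two-body kinematics corresponds to $r=1$, where $e$ is any transverse vector. In that case, taking $\Upsilon=\,\not\!e\,\gamma_5$, summing over $e$ and dividing by the static decay constant gives, up to normalization, the function $\Phi_G$ of \cite{qin,huang}.

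The $s$-quark propagator and the Feynman-parametrized charm loop depend on the light-cone momentum $\omega$ of the soft parton through factors
\begin{equation}
\label{prop}
\frac{1}{\omega+\nu-i0}=i\int_0^\infty dz\,e^{-i(\omega+\nu)z}
\end{equation}
with real $\nu$. Decay amplitudes therefore involve only $t,z>0$ (cf.\ \cite{bbh}), and we work in this region.

We use the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$ with $n_f$ massless flavours, and the notation
\begin{equation}
a_s=\frac{\alpha_s}{4\pi},\quad \tilde\mu=\mu e^{\gamma_E},\quad L_t=\ln(i\tilde\mu t),\quad L_z=\ln(i\tilde\mu z),\quad
S_1(j)=\int_0^1du\,\frac{1-u^j}{1-u}.
\end{equation}
The $\beta$-function coefficients are $\beta_0=\frac{11}3C_A-\frac23n_f$ and $\beta_1=\frac{34}3C_A^2-\frac{10}3C_An_f-2C_Fn_f$. The cusp anomalous dimension in the representation $R=F,A$ is
\begin{equation}
\Gamma_R=4C_Ra_s\Big\{1+a_s\Big[C_A\Big(\frac{67}{9}-\frac{\pi^2}{3}\Big)-\frac{10}{9}n_f\Big]\Big\}+O(a_s^3).
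\end{equation}

\subsection{Form of the evolution equation}
\label{sec:form}

Away from the origin, points on different segments are space-like separated from each other, and time-like separated from the heavy-quark line. Ultraviolet divergences then arise in the standard coordinate-space regions \cite{es}: a subgraph shrinks to a point, or collapses onto one segment and forms a jet. The two jets communicate only through a subgraph that shrinks to the origin.

In a jet, let the distances along the segment, transverse to it, and along the conjugate light direction scale as $1$, $\lambda$ and $\lambda^2$. Each field then scales with its collinear twist, which equals one for both light fields in (\ref{op}). The jet contributes $\lambda^N$ with
\begin{equation}
N\ge\tau-1+m .
\end{equation}
Here $\tau$ is the twist of the external fields left on the segment. The integer $m$ counts the quark lines, transverse gluons and transverse derivatives that attach the jet to the origin. Longitudinal gluons do not count, and they sum to Wilson lines.

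If $\tau=0$, the jet must pass its fermion number or helicity to the origin, so $m\ge1$. Thus $N$ is never negative, and there are two ways to have $N=0$.

(a) $\tau=1$, $m=0$. Conservation of fermion number and helicity in the jet forces the external field to be the original one, displaced along its segment.

(b) $\tau=0$, $m=1$. For the quark jet, the quark has to leave the origin again, either as an external field or through the other jet. Both options cost a further power of $\lambda$. For the gluon jet, $e$ has to be contracted at the origin. A contraction with a field, a derivative or the other jet again costs a power. Parity leaves only the contractions with $v$, $n_1$ and $n_2$, which vanish by (\ref{op}).

Only case (a) survives, so $O(t,z)$ mixes only with $O(u_1t,u_2z)$ for $0\le u_i\le1$. Explicit logarithms of $\mu$ come from the cusps at the origin. They enter linearly, with the cusp anomalous dimension of the corresponding segment \cite{kk,es}. Hence
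\begin{equation}
\label{form}
\mu\frac{dO}{d\mu}=-\HH\,O,\qquad
\HH\,t^jz^k=\big[\Gamma_FL_t+\Gamma_AL_z+\gamma(j,k;r)\big]\,t^jz^k ,
\end{equation}
where $\gamma(j,k;r)$ are the moments of a distribution on the unit square. Such a distribution is determined by its moments with integer $j,k\ge0$. We do not assume that $\gamma$ is a sum of a quark term and a gluon term.

\subsection{One-loop counterterms with a position-dependent coupling}

Let the coupling be $g(x)=g\,e^{cx}$, to first order in the constant vector $c$. We split the gluon field into a background and a quantum part $a_\mu$, and choose the gauge-fixing term $-[(D-2c)^\mu a_\mu]^2/2g^2(x)$. After integration by parts it cancels the term $D_\mu a_\nu D^\nu a^\mu$ of the action, up to the usual commutator. The rescaling $a_\mu\to g(x)a_\mu$ then removes $c$ from the quadratic action, up to a total derivative.

The propagator is therefore that of the background Feynman gauge \cite{bb}, with $a_s$ replaced by
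\begin{equation}
w(x,x')=\frac{g(x)g(x')}{16\pi^2}.
\end{equation}
We need two terms of its light-cone expansion,
\begin{equation}
\label{gluonprop}
\langle a_\mu(x)a_\nu(x')\rangle=w(x,x')\Big\{\frac{4g_{\mu\nu}[x,x']}{(x-x')^2}
-\frac{2i}{\epsilon}\int_0^1du\,{\cal G}_{\mu\nu}\big(ux+(1-u)x'\big)+\dots\Big\},
\end{equation}
where ${\cal G}^{ab}=-if^{cab}G^c$. The first term carries the regulator $[-\tilde\mu^2(x-x')^2/4+i0]^\epsilon$. The second is the ultraviolet pole at $(x-x')^2=0$.

We write the simple pole of the bare operator as $-H[w]O/2\epsilon$, and label points by their position on the relevant ray. There are five contributions.

{\it 1. Cusps.} The pairs of lines $(v,n_1)$, $(v,n_2)$ and $(n_1,n_2)$ have the colour factors $C=C_F-C_A/2$, $C_A/2$ and $C_A/2$. The divergent parts for the first and the last pair are
\begin{equation}
-\frac{2C}{\epsilon}\int_0^t\frac{dt'}{t'}\,(i\tilde\mu t')^{2\epsilon}w(t',0),\qquad
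-2C\int_0^t\frac{dt'}{t'}\int_0^z\frac{dz'}{z'}\,(\tilde\mu^2r\,t'z')^\epsilon\,w(t',z').
\end{equation}
The second pair gives the first expression with $t\to z$. We shall need $w=1$ and $w=\bar\sigma\equiv(vx+vx')/2$. The total cusp terms in $H[w]$ are
\begin{equation}
H_c[1]=4C_FL_t+4C_AL_z+2C_A(\ln r-i\pi),\qquad H_c[\bar\sigma]=2C_F\,t+2C_A\,z .
\end{equation}
The double pole is proportional to $w(0,0)$ and is absent for $w=\bar\sigma$.

{\it 2. The field strength and its own segment.} At second order in $a_\mu$, the transported field strength contains
\[
-i\,\partial_z\int_0^zdz'\,[\,n_2a(z'),\,ea(z)\,].
\]
This includes the commutator term of $G_{\mu\nu}$. The remaining terms contain $n_2a$ twice and have no pole. By (\ref{gluonprop}), the contraction of $-i[a_\mu,a_\nu]$ equals $-2C_Aw/\epsilon$ times the average of $G_{\mu\nu}$ between the two points.

{\it 3. The field strength and the other two lines.} Only the term $-(eD)(n_2a)$ contributes. The derivative acts on the Wilson line in (\ref{gluonprop}). In the gauge $xA(x)=0$,
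\[
(eD)[x,0]=-iz\int_0^1du\,u\,n_2^\mu e^\nu{\cal G}_{\mu\nu}(ux).
\]
Near the origin, the integral of $n_2^\mu dx'_\mu/(x-x')^2$ gives $1/(2z\epsilon)$ along the heavy-quark line and $-1/(2z\epsilon)$ along $n_1$, for any $r$. The colour matrices thus form a commutator. The sum is $-(2C_A/\epsilon)\,w(z,0)\int_0^1du\,u\,O(t,uz)$.

{\it 4. The quark and its own segment.} A gluon emitted at $t'$ is absorbed by the quark line. The identity $\not\!n_1\!\not\!\partial\!\not\!n_1=2\not\!n_1\partial_t$ leaves $\partial_t$ acting on two scalar propagators. Their pole places the absorption point uniformly on $[t',t]$, with the coefficient $-2C_F/\epsilon$.

{\it 5. Self-energies.} The light and the heavy quark add $C_Fw(t,t)$ and $-2C_Fw(0,0)$ to $H[w]$. The background field strength is not renormalized.

Exchanges between the light quark and the other lines, or the field strength, are finite by the counting of Sec.~\ref{sec:form}. The total is
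\begin{align}
\label{Hw}
H[w]O={}&\big\{H_c[w]+C_Fw(t,t)-2C_Fw(0,0)\big\}O(t,z)
+4C_F\int_0^tdt'\,\partial_t\int_{t'}^t\frac{ds}{t-t'}\,w(t',s)\,O(s,z)\nonumber\\
&+4C_A\,\partial_z\int_0^zdz'\,w(z,z')\int_{z'}^z\frac{ds}{z-z'}\,O(t,s)
+4C_A\,w(z,0)\int_0^1du\,u\,O(t,uz).
\end{align}

For $w=1$ and $O=t^jz^k$, the three integrals give the factors $S_1(j+1)-1$, $S_1(k+1)$ and $1/(k+2)$. The one-loop kernel is therefore
\begin{equation}
\label{H1}
H[1]\,t^jz^k=\big\{4C_F[L_t+S_1(j+1)]-5C_F+4C_A[L_z+S_1(k+2)]+2C_A(\ln r-i\pi)\big\}t^jz^k .
\end{equation}
At $r=1$ this agrees with \cite{huang}, including the phase, once the decay constant is divided out.

For $w=\bar\sigma$, the same three integrals multiply $t^jz^k$ by
\begin{equation}
\label{weighted}
\frac t2\Big[\frac{j+2}{j+1}S_1(j+1)+S_1(j+2)-3\Big],\qquad
z\Big[\frac{k+2}{k+1}S_1(k+1)-\frac12\Big],\qquad
\frac{z}{2(k+2)} .
\end{equation}

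\subsection{The conformal generator and the two-loop kernel}

Consider the special conformal transformation $\delta x^\mu=(vx)x^\mu-x^2v^\mu/2$, with local scale factor $\sigma=vx$. It maps the heavy-quark line and each of the two rays into itself, and leaves $e$ unchanged. On the bare operator it acts as
\begin{equation}
K_0=t^2\partial_t+(2-\epsilon)\,t+z^2\partial_z+3z .
\end{equation}
The gluon term has no $\epsilon$, since $G_{\mu\nu}$ has dimension two for any $d$ in our normalization.

The $d$-dimensional action is invariant if the coupling is also transformed, $\delta g^2=2\epsilon\sigma g^2$. This means $\delta w=2\epsilon a_s\bar\sigma$. The renormalized operator is $ZO_{\rm bare}$, with $Z=1+H[w]/2\epsilon$ apart from the double pole. It transforms with the generator
\begin{equation}
\KK=ZK_0Z^{-1}+\delta Z\,Z^{-1}
=K_0+a_s\Big\{H[\bar\sigma]-\frac12\big[H[1],t\big]\Big\}+O(a_s^2).
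\end{equation}
No pole remains, because (\ref{H1}) commutes with $K_0$ at $\epsilon=0$. The last commutator multiplies $t^jz^k$ by $4C_Ft/(j+2)$.

Now go to the critical point $\epsilon=-\beta_0a_s+O(a_s^2)$, where the renormalized coupling does not run and gauge-invariant correlators are conformally invariant \cite{critical}. Using (\ref{weighted}) we find
\begin{align}
\KK\,t^jz^k&=\big[j+2+a_s\delta_q(j)\big]t^{j+1}z^k+\big[k+3+a_s\delta_g(k)\big]t^jz^{k+1},\label{K}\\
\delta_q(j)&=\beta_0-3C_F+2C_F\Big[S_1(j+1)+\frac{j+2}{j+1}S_1(j+1)\Big],\\
\delta_g(k)&=2C_A\Big[S_1(k+2)+\frac{k+3}{k+1}S_1(k+1)\Big].
\end{align}
The generator is independent of $r$ and does not couple the two rays.

Since $\sigma$ vanishes at the cusps, $\KK$ contains no explicit $\ln\mu$. At the critical point it therefore commutes with the evolution, $[\KK,\HH]=0$, as in \cite{bjm}. The $\overline{\rm MS}$ kernel does not depend on $\epsilon$, so this relation constrains the four-dimensional kernel.

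Apply the commutator to $t^jz^k$, using (\ref{form}) and $t^j\ln t=\partial_jt^j$. The coefficients of $t^{j+1}z^k$ and $t^jz^{k+1}$ vanish separately:
\begin{align}
\gamma(j+1,k;r)-\gamma(j,k;r)&=\Gamma_F\,\partial_j\ln\big[j+2+a_s\delta_q(j)\big]+O(a_s^3),\nonumber\\
\gamma(j,k+1;r)-\gamma(j,k;r)&=\Gamma_A\,\partial_k\ln\big[k+3+a_s\delta_g(k)\big]+O(a_s^3).
\label{rec}
\end{align}
These equations fix all integer moments, and hence the kernel, up to one constant $\gamma_0(r)$. In particular, they exclude a two-loop term that displaces the quark and the gluon simultaneously.

To solve them, define
\begin{align}
F_q(j)&=(\beta_0-3C_F)S_1(j+1)+2C_F\,S_1(j)S_1(j+1),\nonumber\\
F_g(k)&=2C_A\Big[S_1(k)S_1(k+2)+\frac1{(k+1)(k+2)}\Big].
\label{F}
\end{align}
From $S_1(j+1)-S_1(j)=1/(j+1)$ one obtains
\[
F_q(j+1)-F_q(j)=\frac{\delta_q(j)}{j+2},\qquad F_g(k+1)-F_g(k)=\frac{\delta_g(k)}{k+3}.
\]
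The solution of (\ref{rec}) is thus
\begin{equation}
\label{mellin}
\gamma(j,k;r)=\Gamma_F\big[S_1(j+1)+a_sF_q'(j)\big]+\Gamma_A\big[S_1(k+2)+a_sF_g'(k)\big]+\gamma_0(r).
\end{equation}

\subsection{The constant term and the complete equation}

Take the matrix element of $O$ with an on-shell antiquark and an on-shell gluon. At tree level it is proportional to $e^{-i\omega_1t-i\omega_2z}$. For $\omega_1t,\ \omega_2z\gg1$ only the part of the kernel singular at $u_i=1$ contributes. The functions $F'_{q,g}$ are moments of integrable functions, given below, and drop out. The kernel then reduces to multiplication by
\begin{equation}
\label{limit}
\Gamma_F(L_t+\ell_1)+\Gamma_A(L_z+\ell_2)+\gamma_0(r),\qquad
\ell_1=\ln(-i\omega_1te^{\gamma_E}),\quad \ell_2=\ln(-i\omega_2ze^{\gamma_E}).
\end{equation}

In the same limit the matrix element factorizes into a collinear factor for each parton and a network of Wilson lines \cite{kk,fgm}. The network has three legs joined at the origin. One is the heavy-quark line. Each of the other two is a segment continued by a semi-infinite line along the parton momentum.

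By non-Abelian exponentiation \cite{gsw}, the only two-loop colour structure that connects all three legs in the exponent is $f^{abc}T_v^aT_1^bT_2^c$. It vanishes because $T_v+T_1+T_2=0$. The anomalous dimension is therefore a sum over pairs of legs, with the same colour factors as the one-loop cusps.

The two-leg contours are those of the Lange--Neubert operator and of the two-quark operator of \cite{bjw}. Their anomalous dimensions are known \cite{es,fgm,jsww}. Besides the cusp logarithms, the heavy line contributes $\gamma^Q$, each finite light-like segment contributes $f_R$, and each semi-infinite one contributes $\Gamma^\wedge_R/2$. In the fundamental representation,
\begin{align}
W_{v1}&=\Gamma_F(L_t+\ell_1)+\gamma^Q+f_F+\tfrac12\Gamma_F^\wedge,\qquad
W_{v2}=\Gamma_F(L_z+\ell_2)+\gamma^Q+f_F+\tfrac12\Gamma_F^\wedge,\nonumber\\
W_{12}&=\Gamma_F\big[\ln(\tilde\mu^2r\,tz)+\ell_1+\ell_2\big]+2f_F+\Gamma_F^\wedge .
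\end{align}
Both $f_R$ and $\Gamma_R^\wedge$ are proportional to $C_R$ at this order. In the notation of \cite{jsww}, $f_F=-\gamma_{\rm th}$.

The collinear factor of parton $i$ contributes $\gamma^i-\Gamma^\wedge_R/2$, where $\gamma^i$ is its on-shell form-factor anomalous dimension \cite{fgm}. The coupling included in $G_{\mu\nu}$ adds $\beta_0a_s+\beta_1a_s^2$. So (\ref{limit}) must equal
\begin{equation}
\Big(1-\frac{C_A}{2C_F}\Big)W_{v1}+\frac{C_A}{2C_F}(W_{v2}+W_{12})
+\gamma^q+\gamma^g-\tfrac12(\Gamma_F^\wedge+\Gamma_A^\wedge)+\beta_0a_s+\beta_1a_s^2 .
\end{equation}
The logarithms match and $\Gamma^\wedge$ cancels. This leaves
\begin{equation}
\gamma_0(r)=\tfrac12\Gamma_A(\ln r-i\pi)+\gamma_\Phi,\qquad
\gamma_\Phi=\gamma^Q+\gamma^q+\gamma^g+f_F+f_A+\beta_0a_s+\beta_1a_s^2 .
\end{equation}
The two-loop ingredients are \cite{bn,fgm}
\begin{align}
\gamma^Q&=-2C_Fa_s+a_s^2C_F\big[C_A\big(\tfrac{2\pi^2}3-\tfrac{98}9-4\zeta_3\big)+\tfrac{20}9n_f\big],\nonumber\\
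\gamma^q&=-3C_Fa_s+a_s^2C_F\big[C_F\big(2\pi^2-\tfrac32-24\zeta_3\big)
+C_A\big(26\zeta_3-\tfrac{961}{54}-\tfrac{11\pi^2}6\big)+n_f\big(\tfrac{65}{27}+\tfrac{\pi^2}3\big)\big],\nonumber\\
\gamma^g&=-\beta_0a_s+a_s^2\big[C_A^2\big(2\zeta_3-\tfrac{692}{27}+\tfrac{11\pi^2}{18}\big)
+C_An_f\big(\tfrac{128}{27}-\tfrac{\pi^2}9\big)+2C_Fn_f\big],\nonumber\\
f_R&=a_s^2C_R\big[C_A\big(\tfrac{808}{27}-\tfrac{11\pi^2}9-28\zeta_3\big)+n_f\big(\tfrac{2\pi^2}9-\tfrac{112}{27}\big)\big].
\end{align}

To return from the moments (\ref{mellin}) to coordinate space we use
\begin{equation}
\int_0^1\frac{u^b\,du}{1-u}\,\big\{\ln u,\ \ln^2u,\ \ln u\ln(1-u)\big\}
=\big\{-\psi',\ -\psi'',\ S_1(b)\psi'-\tfrac12\psi''\big\},
\end{equation}
with the polygamma functions taken at $b+1$. The complete two-loop equation is
\begin{align}
\label{main}
-\mu\frac{d\Phi(t,z)}{d\mu}={}&\Big[\Gamma_FL_t+\Gamma_AL_z+\frac{\Gamma_A}2(\ln r-i\pi)+\gamma_\Phi\Big]\Phi(t,z)\nonumber\\
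&+\Gamma_F\int_0^1\frac{du}{1-u}\Big\{\Phi(t,z)-u\,\big[1+a_sh_q(u)\big]\Phi(ut,z)\Big\}\nonumber\\
&+\Gamma_A\int_0^1\frac{du}{1-u}\Big\{\Phi(t,z)-u^2\big[1+a_sh_g(u)\big]\Phi(t,uz)\Big\}+O(a_s^3),
\end{align}
where
\begin{align}
h_q(u)&=\ln u\,\Big\{\beta_0-3C_F+2C_F\Big[\ln u-\frac{1+u}{u}\ln(1-u)\Big]\Big\},\\
h_g(u)&=2C_A\ln u\,\Big[\ln u-\frac{1+u^2}{u^2}\ln(1-u)\Big],\label{hg}
\end{align}
and
\begin{align}
\label{gamma}
\gamma_\Phi=-5C_Fa_s+a_s^2\Big\{&C_F^2\Big(2\pi^2-\frac32-24\zeta_3\Big)
+C_FC_A\Big(\frac{67}{54}-\frac{43\pi^2}{18}-6\zeta_3\Big)+C_Fn_f\Big(\frac{13}{27}+\frac{5\pi^2}9\Big)\nonumber\\
&+C_A^2\Big(\frac{422}{27}-\frac{11\pi^2}{18}-26\zeta_3\Big)+C_An_f\Big(\frac{\pi^2}9-\frac{74}{27}\Big)\Big\}.
\end{align}

Besides the one-loop comparison made above, there are two checks. First, the terms proportional to $C_F$ reproduce the two-loop Lange--Neubert kernel \cite{bjm,liuneubert}. Since $h_q$ was derived here from (\ref{Hw}), this tests the method and its normalization. Second, the term $C_Fn_f$ cancels between $\gamma^g$ and $\beta_1$. The gluon part of the kernel therefore vanishes in the Abelian limit, as it must, because the product of the charge and the field strength is not renormalized there.

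\subsection{Solution and the charm-loop convolution}

Let $\eta_R(\mu)=\int_{\mu_0}^\mu\Gamma_R\,d\mu'/\mu'$. The initial condition $(i\tilde\mu_0t)^j(i\tilde\mu_0z)^k$ evolves into
\[
U(j,k)\,(i\tilde\mu_0t)^{j-\eta_F}(i\tilde\mu_0z)^{k-\eta_A},
\]
where
\begin{align}
\label{U}
U(j,k)={}&\Big(\frac{e^{i\pi}}{r}\Big)^{\eta_A/2}e^{-\gamma_E(\eta_F+\eta_A)}\,
\frac{\Gamma(j+2-\eta_F)\,\Gamma(k+3-\eta_A)}{\Gamma(j+2)\,\Gamma(k+3)}\nonumber\\
&\times\exp\Big\{-\int_{\mu_0}^\mu\frac{d\mu'}{\mu'}\Big[(\Gamma_F+\Gamma_A)\ln\frac{\mu'}{\mu_0}+\gamma_\Phi
+a_s\Gamma_FF_q'(j-\eta_F)+a_s\Gamma_AF_g'(k-\eta_A)\Big]\Big\}.
\end{align}
Under the integral, $a_s$ and $\eta_R$ are taken at $\mu'$. This follows by differentiating with respect to $\ln\mu$ and comparing with (\ref{form}) and (\ref{mellin}). The apparent poles of (\ref{F}) at argument $-1$ cancel, so both functions are analytic when the real part of the argument exceeds $-2$. General solutions are Mellin superpositions of these powers.

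As an application take $B_s\to\gamma\gamma$, where $r=1$. With lowest-order perturbative kernels, the soft-gluon charm-loop term of the current--current operators is proportional to \cite{qin}
\begin{equation}
\label{I}
I(\mu)=\int\frac{d\omega_1d\omega_2\,\phi(\omega_1,\omega_2;\mu)}{\omega_1-i0}
\int_0^1d\xi_1\int_0^{1-\xi_1}d\xi_2\,\frac{\xi_1\xi_2}{m_c^2+m_b\omega_2\,\xi_1\xi_2-i0},
\end{equation}
where $\Phi=\int d\omega_1d\omega_2\,e^{-i\omega_1t-i\omega_2z}\phi$. We take an initial $\phi$ that is supported at $\omega_i>0$ and falls fast enough for the integrals to converge, and we assume $0\le\eta_A<1$.

For each ray, write $e^{-i\omega z}=\int\frac{dk}{2\pi i}\,\Gamma(-k)(i\omega z)^k$, evolve each power, and set $k=s+\eta_R$. The integral (\ref{prop}) turns $(iz)^s$ into $\Gamma(1+s)\nu^{-1-s}$. For the quark, $\nu\to0$ selects the pole at $s=-1$. For the gluon, $\nu=m_c^2/(m_b\xi_1\xi_2)$, and the $\xi$-integrals give $\Gamma^2(2+s)/\Gamma(5+2s)$. We obtain
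\begin{align}
\label{Ires}
I(\mu)={}&\frac{\Gamma(1-\eta_F)}{m_c^2}\int_0^\infty\frac{d\omega_1}{\omega_1}\int_0^\infty d\omega_2\,
\phi(\omega_1,\omega_2;\mu_0)\Big(\frac{\omega_1}{\tilde\mu_0}\Big)^{\eta_F}\Big(\frac{\omega_2}{\tilde\mu_0}\Big)^{\eta_A}\nonumber\\
&\times\int\frac{ds}{2\pi i}\,\frac{\Gamma(-s-\eta_A)\,\Gamma(1+s)\,\Gamma^2(2+s)}{\Gamma(5+2s)}\,
U(\eta_F-1,s+\eta_A)\Big(\frac{m_b\omega_2}{m_c^2}\Big)^s ,
\end{align}
with $-1<{\rm Re}\,s<-\eta_A$. No expansion in $m_b\omega_2/m_c^2$ has been made. At $\mu=\mu_0$, the poles at $s=0,1,2,\dots$ generate the series of the local expansion. Evolution moves them to $s=n-\eta_A$.

\section{Conclusions}

We have determined the scale dependence of the non-aligned 3DA of the $B$-meson at two loops. The results are the following.

\begin{itemize}
\item[(i)]
The leading-twist amplitude obeys the closed equation (\ref{main}). The new two-loop ingredients are the gluon kernel (\ref{hg}) and the $C_A^2$ and $C_An_f$ terms of the constant (\ref{gamma}). The separation into quark and gluon evolution, seen at one loop in \cite{bbh}, persists at two loops as a consequence of conformal symmetry. A model that is a product of a quark and a gluon function thus keeps this form.

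\item[(ii)]
At fixed $vx$ and $vy$, the variable $(x-y)^2$ singled out in \cite{km} enters the kernel only through
\[
\frac{\Gamma_A}{2}\,\ln\frac{(x-y)^2-i0}{4\,(vx)(vy)} .
\]
Evolution therefore produces the factor $(e^{i\pi}/r)^{\eta_A/2}$. A 3DA that is regular and nonzero in the aligned limit $r\to0$ at one scale is singular there at higher scales. The expansion in powers of $(x-y)^2$ about the aligned 3DA, used in the scalar theory of \cite{km}, is thus not preserved by renormalization in QCD.

\item[(iii)]
Equation (\ref{Ires}) sums the terms $(\Lambda_{\rm QCD}m_b/m_c^2)^n$ together with the two-loop evolution of the 3DA. With the known three-loop cusp anomalous dimension, Eq.~(\ref{U}) is the soft evolution factor needed at next-to-next-to-leading logarithmic accuracy. A prediction of the decay amplitude at that accuracy also requires the radiative corrections to the hard and hard-collinear kernels at finite $m_c$, and the 3DA at the initial scale, including its perturbative tail. These have not been calculated here. Nor have we treated the higher-twist amplitudes or, for $r<1$, the gluon polarization in the plane of the rays, for which mixing with two-particle operators is allowed.
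\end{itemize}

\end{document}
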